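\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{\indent\sc Theorem}[section]
\newtheorem{lem}[thm]{\indent\sc Lemma}
\newtheorem*{thmA}{\indent\sc Theorem A}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\indent\sc Remark}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\supp{\operatorname{supp}}

\begin{document}

\title{\textbf{A short proof of sharp convergence for sequences of Schr\"odinger means}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Wang and Yan on almost everywhere
convergence of $e^{it_n\Delta}f$ for $\{t_n\}\in\ell^{r,\infty}$ and
$f\in H^s(\R^N)$, $N\ge2$. Like the earlier proofs, it starts from the local
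maximal estimate for continuous time. The passage to short time intervals,
previously made with wave packets or oscillatory kernel estimates, is made here
with the product rule, Duhamel's formula and Fubini's theorem. We also prove
sharpness by an explicit example, and treat the fractional and nonelliptic means.
\end{abstract}

\section{Introduction}

For $f\in L^2(\R^N)$, the Schr\"odinger means
\[
e^{it\Delta}f(x):=(2\pi)^{-N}\int_{\R^N}e^{i(x\cdot\xi+t|\xi|^2)}\hat f(\xi)\,d\xi
\]
solve the initial value problem
\begin{equation}\label{eq}
i\partial_tu-\Delta u=0,\qquad u(\cdot,0)=f .
\end{equation}
Carleson \cite{C} asked how much Sobolev regularity forces $e^{it\Delta}f\to f$
almost everywhere as $t\to0$. The critical exponent is $\frac{N}{2(N+1)}$. For
$N=1$ this is due to Carleson and to Dahlberg--Kenig \cite{DK}. For $N\ge2$,
necessity is due to Bourgain \cite{B}, with a second proof by Luc\`a--Rogers
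\cite{LR}, and sufficiency comes from the following estimate of Du--Guth--Li
\cite{DGL} ($N=2$) and Du--Zhang \cite[Theorem 1.2]{DZ} ($N\ge3$).

\begin{thmA}
Let $N\ge2$ and $\sigma>\frac{N}{2(N+1)}$. For all $g\in H^\sigma(\R^N)$,
\begin{equation}\label{local}
\Big\|\sup_{0<t\le1}|e^{it\Delta}g|\Big\|_{L^2(B(0,1))}\le C_\sigma\|g\|_{H^\sigma}.
\end{equation}
\end{thmA}

Less regularity may suffice when $t$ runs through a sequence
$\{t_n\}\in\ell^{r,\infty}(\N)$, that is, one with
\begin{equation}\label{lorentz}
A:=\sup_{b>0}\,b^r\,\#\{n:t_n>b\}<\infty .
\end{equation}
Dimou--Seeger \cite{DS} settled this problem for $N=1$, and
Sj\"olin--Str\"omberg \cite{SS} obtained partial results in all dimensions. For
$N\ge2$ the critical exponent was found by Li--Wang--Yan \cite{LWY}. At about the
same time Cho--Ko--Koh--Lee \cite{CKKL} proved the positive part by another
localization argument, the simplest previous proof that we know. Both papers take
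Theorem A as their starting point.

The purpose of this paper is to simplify the proof. Theorem A is the only result
quoted in our proofs of Theorems \ref{main} and \ref{max} below, and the proof of
Theorem \ref{sharp} quotes nothing.

\subsection{Convergence for sequences of Schr\"odinger means}

Throughout, $N\ge2$, $0<r<\infty$ and
\[
s_0:=\min\Big\{\frac{r}{\frac{N+1}{N}r+1},\ \frac{N}{2(N+1)}\Big\}.
\]
The first three theorems are Theorems 1.1--1.3 of \cite{LWY}. As in \cite{CKKL},
the sequence need not be monotone.

\begin{thm}\label{main}
Suppose that $\{t_n\}\subset(0,1)$ belongs to $\ell^{r,\infty}(\N)$ and that
$s>s_0$. Then every $f\in H^s(\R^N)$ satisfies
\[
\lim_{n\to\infty}e^{it_n\Delta}f(x)=f(x)\quad\text{for almost every }x\in\R^N .
\]
\end{thm}

It is proved together with the maximal estimate.

\begin{thm}\label{max}
For such $\{t_n\}$ and $s$, there is a constant $C=C(N,r,s,A)$ such that
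\begin{equation}\label{maxest}
\Big\|\sup_n|e^{it_n\Delta}f|\Big\|_{L^2(B(0,1))}\le C\|f\|_{H^s},
\qquad f\in H^s(\R^N).
\end{equation}
\end{thm}

The exponent $s_0$ cannot be lowered.

\begin{thm}\label{sharp}
For every $r$ there is a decreasing sequence $\{t_n\}\subset(0,1)$ in
$\ell^{r,\infty}(\N)$ for which \eqref{maxest} is false for all $s<s_0$.
\end{thm}

\begin{rem}
The case $s=s_0$ is not part of these theorems and is not considered here. For
continuous time, convergence at the endpoint has been announced in \cite{O}; we
make no use of it.
\end{rem}

We now describe the proof. Following \cite[Lemma 2.2]{DS}, as \cite{LWY} and
\cite{CKKL} also do, we fix a frequency $\lambda$ and a threshold $T$. The few
times $t_n>T$ are counted with \eqref{lorentz}. The real work lies in the
interval $[0,T]$, where we need the following estimate.

\begin{thm}\label{short}
Let $\sigma>\frac{N}{2(N+1)}$, and let $\lambda,T>0$ satisfy $\lambda^2T\ge1$.
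If $f\in L^2(\R^N)$ and $\supp\hat f\subset\{|\xi|\le\lambda\}$, then
\begin{equation}\label{shortest}
\Big\|\sup_{0\le t\le T}|e^{it\Delta}f|\Big\|_{L^2(\R^N)}
\le C(N,\sigma)\,(\lambda^2T)^\sigma\|f\|_2 .
\end{equation}
\end{thm}

The statement is known. It contains \cite[Theorem 1.5]{LWY}, and up to scaling it
is the local-to-global principle of Rogers \cite{R} applied to Theorem A. The
proofs in \cite{R,LWY} use wave packets, and those in \cite{Sh,CRS,CKKL} use
kernel estimates. In \cite[Section 2.1]{CKKL}, for instance, space is covered by
balls, and for each ball the datum is split into a near part and a far part.
Repeated integration by parts shows that the kernel of the frequency-localized
propagator decays rapidly, and Schur's test then controls the far parts.

We multiply the \emph{solution} by a bump function instead of splitting the
\emph{datum}. The product solves \eqref{eq} with a forcing term that costs one
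derivative. At frequency $R$, a time interval of length $1/R$ pays for that
derivative exactly. So Theorem A applies to every term of Duhamel's formula, and
integrating over the position of the bump gives \eqref{shortest}. There is no
covering, no far part and no oscillatory integral to estimate.

Commuting a cutoff through the equation on this time scale is a familiar device
from the study of Strichartz estimates for variable coefficients; see
\cite{ST,BGT}. Our contribution is the observation that this device, averaged
over translations, can replace the whole localization argument.

\subsection{Related generalizations}

Since no kernel is estimated, the proof needs very little smoothness of the
symbol. Let $e^{itP(D)}$ be the Fourier multiplier with symbol $e^{itP(\xi)}$.

\begin{thm}\label{general}
Let $P:\R^N\to\R$ be locally Lipschitz and positively homogeneous of degree
$a\ge1$. Assume that \eqref{local} holds for $e^{itP(D)}$ with some $\sigma>0$.
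Then Theorems \ref{main} and \ref{max} hold for $e^{itP(D)}$ in the range
\[
s>\min\Big\{\frac{a\sigma r}{2\sigma+r},\ \sigma\Big\}.
\]
\end{thm}

For $P(\xi)=|\xi|^a$ with $a>1$, the assumption holds for all
$\sigma>\frac{N}{2(N+1)}$ by \cite{CK}. For
$P(\xi)=\xi_1^2-\xi_2^2\pm\dots\pm\xi_N^2$ it holds for all $\sigma>\frac12$; see
\cite{RVV}. The resulting ranges are, respectively,
\[
s>\min\Big\{\frac a2\cdot\frac{r}{\frac{N+1}{N}r+1},\ \frac{N}{2(N+1)}\Big\}
\qquad\text{and}\qquad
s>\min\Big\{\frac{r}{r+1},\ \frac12\Big\},
\]
as in \cite[Theorems 1.8 and 1.9]{LWY}. For symbols that are smooth away from the
origin and have nonvanishing gradient there, Theorem \ref{general} is in
\cite{CKKL}, where the endpoint is included.

\medskip
\textbf{Conventions}: $\|\cdot\|_2$ is the norm of $L^2(\R^N)$, and $|E|$ and
$\chi_E$ are the measure and the indicator function of a set $E$. The constants
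implied by $\lesssim$ and $\sim$ may depend on $N,r,s,\sigma,A$ and $P$. If
$g\in L^2$ has compact Fourier support, then $e^{it\Delta}g(x)$ is smooth in
$(x,t)$, and we write
\[
Mg(x):=\sup_{0\le t\le1}|e^{it\Delta}g(x)| .
\]
We use Theorem A only in the following form, which follows by translation: for
$y\in\R^N$ and $R\ge1$,
\begin{equation}\label{input}
\|Mg\|_{L^2(B(y,1))}\lesssim R^\sigma\|g\|_2
\qquad\text{if }\supp\hat g\subset\{|\xi|\le2R\}.
\end{equation}

\section{Proof of Theorems \ref{main}, \ref{max} and \ref{short}}\label{proofs}

\textbf{Proof of Theorems \ref{main} and \ref{max}.}
For $\sigma>\frac{N}{2(N+1)}$ put $s_1=\frac{2\sigma r}{2\sigma+r}$. As $\sigma$
decreases to $\frac{N}{2(N+1)}$, the number $\min\{s_1,\sigma\}$ tends to $s_0$.
Fix $\sigma$ so that $\min\{s_1,\sigma\}<s$. Write $f=\sum_{k\ge0}f_k$, where
$\hat f_k$ is the restriction of $\hat f$ to $\{2^{k-1}<|\xi|\le2^k\}$ for
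$k\ge1$, and to $\{|\xi|\le1\}$ for $k=0$.

Take $\lambda=2^k$ and $T=\lambda^{-2s_1/r}$, so that
$T^{-r}=(\lambda^2T)^{2\sigma}=2^{2ks_1}\ge1$. By \eqref{lorentz}, Plancherel's
theorem and Theorem \ref{short},
\[
\Big\|\sup_n|e^{it_n\Delta}f_k|\Big\|_2^2
\le\sum_{n:\,t_n>T}\|e^{it_n\Delta}f_k\|_2^2
+\Big\|\sup_{0\le t\le T}|e^{it\Delta}f_k|\Big\|_2^2
\lesssim2^{2ks_1}\|f_k\|_2^2 .
\]
On a unit ball $B$ we may use either this bound or \eqref{input}. Hence
\[
\Big\|\sum_k\sup_n|e^{it_n\Delta}f_k|\Big\|_{L^2(B)}
\lesssim\sum_k2^{k\min\{s_1,\sigma\}}\|f_k\|_2\lesssim\|f\|_{H^s},
\]
which gives \eqref{maxest}. It also shows that, for almost every $x$, the series
$e^{it_n\Delta}f(x)=\sum_ke^{it_n\Delta}f_k(x)$ has a summable majorant
independent of $n$. Since $t_n\to0$ by \eqref{lorentz}, the $k$-th term tends to
$f_k(x)$. Dominated convergence gives Theorem \ref{main}. \qed

\medskip
\textbf{Proof of Theorem \ref{short}.}
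Let $R=\lambda^2T\ge1$. Replacing $f$ by $f(\lambda T\,\cdot)$ multiplies
frequencies by $\lambda T$ and divides times by $(\lambda T)^2$. So we may assume
that $\lambda=R$ and $T=1/R$. Put
\[
u(t)=e^{it\Delta}f,\qquad u^*=\sup_{0\le t\le T}|u(t)| .
\]
Fix a Schwartz function $\varphi$ with $\varphi(0)\ne0$ and
$\supp\hat\varphi\subset B(0,1)$, and let $\varphi_y=\varphi(\cdot-y)$.

\smallskip
$\bullet$ \textbf{Duhamel's formula.}
By \eqref{eq} and the product rule,
\[
(\partial_t+i\Delta)(\varphi_yu)=iF_y,\qquad
F_y:=2\nabla\varphi_y\cdot\nabla u+(\Delta\varphi_y)u .
\]
Therefore
\begin{equation}\label{duhamel}
\varphi_yu(t)=e^{it\Delta}(\varphi_yf)+i\int_0^te^{i(t-\tau)\Delta}F_y(\tau)\,d\tau .
\end{equation}
All functions here have Fourier support in $\{|\xi|\le2R\}$, so \eqref{duhamel}
holds at every point. As $T\le1$, it implies
\[
|\varphi_y|\,u^*\le M(\varphi_yf)+\int_0^TM\big(F_y(\tau)\big)\,d\tau .
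\]
By Minkowski's inequality and \eqref{input},
\begin{equation}\label{oneball}
\|\varphi_yu^*\|_{L^2(B(y,1))}
\lesssim R^\sigma\Big(\|\varphi_yf\|_2+\int_0^T\|F_y(\tau)\|_2\,d\tau\Big).
\end{equation}

$\bullet$ \textbf{Integration in $y$.}
Take the $L^2(dy)$ norm of \eqref{oneball}. By Fubini's theorem, the left side
becomes $\|\varphi\|_{L^2(B(0,1))}\|u^*\|_2$, and $\|\varphi_yf\|_2$ becomes
$\|\varphi\|_2\|f\|_2$. In the same way,
\begin{equation}\label{force}
\Big(\int\|F_y(\tau)\|_2^2\,dy\Big)^{1/2}
\le2\|\nabla\varphi\|_2\|\nabla u(\tau)\|_2+\|\Delta\varphi\|_2\|u(\tau)\|_2
\lesssim R\|f\|_2 .
\end{equation}
Using Minkowski's inequality for the $\tau$-integral, we conclude that
\[
\|u^*\|_2\lesssim R^\sigma(1+TR)\|f\|_2=2R^\sigma\|f\|_2 . \tag*{\qed}
\]

\section{A counterexample: Theorem \ref{sharp}}

The design of the example is that of Luc\`a--Rogers \cite{LR}, which was adapted
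to sequences in \cite{LWY}. A Dahlberg--Kenig packet in the first variable is
multiplied by a comb from \cite{BBCRV} in the others, and the comb drifts in a
skew direction. In \cite{LR,LWY} this direction comes from a quantitative ergodic
lemma, which is trivial only for $N=2$. Cho--Eceizabarrena \cite{CE} use Gauss
sums instead, and for continuous time Harris \cite{H} uses a projection theorem.
We write down a direction explicitly and check it by a divisibility argument.

Since $\ell^{r,\infty}$ grows with $r$ and $s_0$ is constant for
$r\ge\frac{N}{N+1}$, we may assume that $r\le\frac{N}{N+1}$. Then
$\frac1{s_0}=\frac1r+1+\frac1N$. We may also assume that $s\ge0$.

\begin{lem}\label{comb}
Let $D\ge2$ be an integer, $K=D^{2N}$ and $L\ge2\sqrt N\,KD$. There is a nonzero
$f\in L^2(\R^N)$, with $|\xi|\lesssim LD$ on the support of $\hat f$, such that
\[
\Big\|\max_{1\le j\le K}\big|e^{i\frac{j}{2\pi L^2}\Delta}f\big|\Big\|_{L^2(B(0,1))}
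\gtrsim K^{1/2}\|f\|_2 .
\]
\end{lem}

We first deduce Theorem \ref{sharp}. For $D=2,4,8,\dots$ choose
$L=2\sqrt N\,K^{\frac12+\frac1{2r}}$. This is allowed because
$\frac12+\frac1{2r}\ge1+\frac1{2N}$. For each $D$, the $K$ times
$j/(2\pi L^2)$ lie in $(0,K^{-1/r})$. Let $E$ be the set of all these times, as
$D$ varies. Only those $D$ with $K<b^{-r}$ contribute times larger than $b$, so
summing a geometric series gives $\#\{t\in E:t>b\}\le2b^{-r}$. Thus $E$ can be
listed as a decreasing sequence in $\ell^{r,\infty}(\N)$. Finally,
$LD\sim K^{1/(2s_0)}$, so \eqref{maxest} and Lemma \ref{comb} would give
$K^{1/2}\lesssim K^{s/(2s_0)}$ for arbitrarily large $K$. This forces $s\ge s_0$.

\medskip
\textbf{Proof of Lemma \ref{comb}.}
Let $c=\frac1{30N}$ and define
\begin{align*}
\Omega&=[0,cD^{-N}]\times
\Big(\{m\in\Z:0\le m\le cD\}+\big[0,\tfrac{c}{KD}\big]\Big)^{N-1},\\
Y&=[0,D^N)\times
\Big(\{p\in\Z:0\le p<KD\}+\big[0,\tfrac1D\big)\Big)^{N-1},\\
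v&=\big(D,\,D^{-1},\,D^{-2},\dots,D^{-(N-1)}\big).
\end{align*}
Then $|Y|=D^NK^{N-1}$ and $|\Omega|\,|Y|\ge c^{2N-1}$.

\smallskip
$\bullet$ \textbf{The phase is almost an integer.}
Let $y\in Y$, $\zeta\in\Omega$ and $1\le j\le K$. In the first coordinate,
$0\le y_1\zeta_1+j\zeta_1^2\le2c$. For $l\ge2$, write $y_l=p+z$ and
$\zeta_l=m+\eta$ as in the definitions. Then
\[
y_l\zeta_l+j\zeta_l^2-(pm+jm^2)=zm+y_l\eta+2jm\eta+j\eta^2\in[0,5c].
\]
So $y\cdot\zeta+j|\zeta|^2\in\Z+[0,\frac16]$, and taking real parts gives
\begin{equation}\label{coherent}
\Big|\int_\Omega e^{2\pi i(y\cdot\zeta+j|\zeta|^2)}\,d\zeta\Big|\ge\tfrac12|\Omega| .
\end{equation}

$\bullet$ \textbf{The sets $Y+jv$, $j\in\Z$, are disjoint.}
It suffices to show that $Y+kv$ misses $Y$ for every integer $k\ge1$. If
$k\ge D^{N-1}$, the first coordinate is shifted by $kD\ge D^N$, which is enough.
Otherwise $k=D^lq$, where $0\le l\le N-2$ and $D$ does not divide $q$. Coordinate
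number $l+2$ is then shifted by $q/D$, and this shift moves
$\Z+[0,\frac1D)$ off itself.

\smallskip
Now let $\hat f=\chi_{2\pi L(\Omega-v/2)}$. This has the required support, and
$\|f\|_2^2=L^N|\Omega|$. The substitution $\xi=2\pi L(\zeta-v/2)$ gives
\[
\big|e^{i\frac{j}{2\pi L^2}\Delta}f(x)\big|
=L^N\Big|\int_\Omega e^{2\pi i((Lx-jv)\cdot\zeta+j|\zeta|^2)}\,d\zeta\Big| .
\]
By \eqref{coherent}, this is at least $\frac12L^N|\Omega|$ on $L^{-1}(Y+jv)$. For
$1\le j\le K$ these sets are disjoint, and they lie in $B(0,1)$ because
$Y+jv\subset[0,2KD)^N$. Hence the square of the norm in the lemma is at least
\[
K\cdot L^{-N}|Y|\cdot\tfrac14L^{2N}|\Omega|^2
=\tfrac14K\,|\Omega|\,|Y|\,\|f\|_2^2\gtrsim K\|f\|_2^2 . \tag*{\qed}
\]

\begin{rem}
The lower bound is pointwise, so the weak type $(2,2)$ version of \eqref{maxest}
fails for $s<s_0$ as well. This is the form used in the Niki\v{s}in--Stein
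maximal principle.
\end{rem}

\section{Proof of Theorem \ref{general}}

We first show that \eqref{shortest} holds for $e^{itP(D)}$, with $\lambda^2T$
replaced by $R:=\lambda^aT\ge1$. After a dilation we may assume that $\lambda=R$
and $T=R^{1-a}\le1$. For $u(t)=e^{itP(D)}f$, the analogues of \eqref{duhamel} and
\eqref{oneball} hold with
\[
F_y=\varphi_yP(D)u-P(D)(\varphi_yu).
\]
The Fourier transform of $F_y(\tau)$ at $\xi$ is
\[
(2\pi)^{-N}\int e^{-iy\cdot\eta}\hat\varphi(\eta)
\big(P(\xi-\eta)-P(\xi)\big)\hat u(\xi-\eta,\tau)\,d\eta .
\]
By homogeneity, $P$ has Lipschitz constant $O(R^{a-1})$ on $\{|\xi|\le2R\}$. So
Plancherel's theorem in $x$ and in $y$ yields
\[
\int\|F_y(\tau)\|_2^2\,dy
=(2\pi)^{-2N}\iint|\hat\varphi(\eta)|^2\,|P(\xi+\eta)-P(\xi)|^2\,
|\hat f(\xi)|^2\,d\xi\,d\eta
\lesssim R^{2(a-1)}\|f\|_2^2 .
\]
Using this in place of \eqref{force}, and $TR^{a-1}=1$, we obtain
$\|u^*\|_2\lesssim R^\sigma\|f\|_2$, as claimed.

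Now put $s_1=\frac{a\sigma r}{2\sigma+r}$. For $\lambda=2^k$ and
$T=\lambda^{-2s_1/r}$ we have $T^{-r}=(\lambda^aT)^{2\sigma}=2^{2ks_1}$. The first
proof in Section \ref{proofs} therefore applies without change whenever
$s>\min\{s_1,\sigma\}$. \qed

\end{document}
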